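\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AC}{{\mathcal A}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\TC}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Hodge genera of Hamiltonian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirzebruch's $\chi_y$-genus and its characteristic class are
multiplicative in smooth projective families with trivial monodromy.
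Januszkiewicz and K\k{e}dra asked in 2002 whether the same is true of
Hamiltonian fibrations, where no Hodge theory is available. We prove
that it is, over an arbitrary base, for every closed symplectic
$4$-manifold as fiber. For fibers of any dimension we prove
multiplicativity modulo $(1+y)^4$, and exact multiplicativity when the
total space has dimension at most $8$. The proofs rest on a trace
formula for the Seidel operator. As an application, the period map of
a smooth polarized family of surfaces is zero on $\pi_2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the behavior of Hodge genera, and of the
associated characteristic classes, in fiber bundles that are not
holomorphic. Cappell, Maxim and Shaneson \cite{CMS} computed these
invariants for the source of a proper algebraic map from data on the
strata of the target. When the map $\pi:P\to B$ is smooth, with fiber
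$M$ and trivial monodromy, their formulae say that
$\chi_y(P)=\chi_y(M)\cdot\chi_y(B)$ and, more precisely, that
\begin{equation}\label{mult}
\pi_!\,T_y^*(T_\pi)=\chi_y(M)\quad\text{in } H^*(B)[y].
\end{equation}
Here $T_\pi$ is the vertical tangent bundle, $T_y^*$ is the Hirzebruch
class, and $\pi_!$ is integration along the fibers. At $y=-1$ this is
the multiplicativity of the Euler characteristic, and at $y=1$ it is
the theorem of Chern, Hirzebruch and Serre \cite{CHS} on signatures.
The value $y=1$ is singled out in \cite{CMS} as the one at which the
formulae have a full counterpart for non-complex maps. (The conjecture
recalled there, comparing the two theories at that value, has recently
been proved in \cite{HL}.)

For other values of $y$, formula (\ref{mult}) comes from the rigidity
of variations of Hodge structures, and it fails for bundles of complex
manifolds even over $S^2$; see Example \ref{fail}. It does hold when
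the structure group is compact and connected. This led Januszkiewicz
and K\k{e}dra (\cite{JK}, \S5.2) to ask whether (\ref{mult}) holds for
all \emph{Hamiltonian fibrations}, that is, for bundles whose fiber is
a closed symplectic manifold $(M,\omega)$ and whose structure group is
$\Ham(M,\omega)$. We answer this question affirmatively when
$\dim M=4$, and we show in all dimensions that the first obstruction
vanishes. These results can be read as universal relations among
characteristic classes of $\Ham(M,\omega)$. They also constrain
holomorphic families with non-trivial monodromy, since such a family
becomes Hamiltonian over the universal cover of its base.

Our substitute for Hodge theory is quantum cohomology. We use its
associativity and the invertibility of the operator that counts
holomorphic sections of a Hamiltonian fibration over $S^2$. This
operator is due to Seidel \cite{Se}, and was developed further by
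Lalonde, McDuff and Polterovich \cite{LMP} and by McDuff \cite{Mc1}.
Only formal properties of Gromov--Witten invariants are needed, and all
of them are listed in \S\ref{GW}.

The paper has three parts. In \S\ref{genera} we expand the Hirzebruch
class at $y=-1$. For a general bundle of almost complex manifolds,
(\ref{mult}) holds only modulo $(1+y)^2$, and the next term is a
fiberwise version of the Chern number studied by Libgober and Wood
\cite{LW}. For Hamiltonian fibrations we obtain:

\begin{thm}\label{all}
Let $\pi:P\to B$ be a Hamiltonian fibration whose fiber $M$ is any
closed symplectic manifold, of dimension $2n$. Then
$\pi_!\bigl(c_1(T_\pi)\,c_n(T_\pi)\bigr)=0$, and
\begin{equation}\label{cong}
\pi_!\,T_y^*(T_\pi)\equiv\chi_y(M)\pmod{(1+y)^4}.
\end{equation}
Moreover, the component of $\pi_!T_y^*(T_\pi)$ in $H^{2k}(B)[y]$ is
zero for $0<k\le 4-n$. In particular, (\ref{mult}) holds whenever
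$\dim P\le 8$.
\end{thm}

For holomorphic families with monodromy, the deviation from
(\ref{mult}) is expressed in \cite{CLMS} by classes pulled back from
quotients of period domains. Atiyah's correction terms for the
signature \cite{At} come from the fundamental group of the base. The
classes of \cite{CLMS} have no evident reason to do so, because period
domains usually have non-trivial $\pi_2$. We show in \S\ref{mono} that
the leading one does.

\begin{thm}\label{period}
Let $f:X\to B$ be a proper holomorphic submersion of complex manifolds
with connected fibers. Assume that $X$ carries a closed $2$-form which
is K\"ahler on each fiber, e.g., that $f$ is projective. Let
$\HC^{p,q}=R^qf_*\Omega^p_{X/B}$.
\begin{enumerate}
\item The class $\sum_{p,q}(-1)^{p+q}\,p\;c_1(\HC^{p,q})$ is pulled
back from $H^2(\pi_1(B))$.
\item If the fibers are surfaces, then so is $c_1(\HC^{2,0})$, and the
period map of weight two is zero on $\pi_2(B)$. If in addition $B$ is
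compact K\"ahler and this period map has generic rank $r$, then
$H^{2j}(\pi_1(B))\neq0$ for all $0\le j\le r$.
\end{enumerate}
\end{thm}

The question of whether period maps kill $\pi_2$ is studied in
\cite{KKM}, in connection with the Carlson--Toledo conjecture on
K\"ahler groups.

Section \ref{quantum} contains the main technical result, Theorem
\ref{main}. It expresses the vertical Euler class of a Hamiltonian
fibration over $S^2$ through the logarithmic derivative of the Seidel
operator. Theorem \ref{all} follows from it by a degree count. The same
calculation shows that the cohomology \emph{ring} of the total space
splits when the fiber has no holomorphic spheres (Proposition
\ref{ring}).

In \S\ref{classes} we combine these results with the structure theory
of symplectic $4$-manifolds and prove:

\begin{thm}\label{four}
Formula (\ref{mult}) holds for every Hamiltonian fibration whose fiber
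is a closed symplectic manifold of dimension at most $4$, over any
base.
\end{thm}

We do not settle the question of \cite{JK} in full. It remains open
when the fiber has dimension at least $6$ and the total space has
dimension at least $10$. Nor do we consider maps with singular fibers.

\section{Genera}\label{genera}

Throughout, cohomology has real coefficients and dimensions are real.
Fibers are closed and connected, of dimension $2n>0$, and bases are
connected manifolds.

\subsection{Bundles of almost complex manifolds}\label{bundles}

\begin{defn}
Put $u=(1-y)/2$ and $v=1+y$. The \emph{Hirzebruch class} of a complex
vector bundle with Chern roots $x_i$ is $T_y^*=\prod_i Q_y(x_i)$, where
\begin{equation}\label{Q}
Q_y(x)=\frac{vx}{1-e^{-vx}}-xy=ux+\Phi(x),\qquad
\Phi(x)=\frac{vx}{2}\coth\frac{vx}{2}=1+\frac{v^2x^2}{12}-\cdots.
\end{equation}
The \emph{$\chi_y$-genus} of a closed almost complex manifold $M$ is
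$\chi_y(M)=\int_M T_y^*(TM)$.
\end{defn}

Let $\pi:P\to B$ be a smooth bundle with fiber $M$, and suppose that
$T_\pi$ has a complex structure. We write $c_j=c_j(T_\pi)$ and
\[
\kappa(\pi)=\pi_!(c_1c_n)\in H^2(B).
\]
If $B$ is closed and almost complex, then
$\chi_y(P)=\int_B T_y^*(TB)\cdot\pi_!T_y^*(T_\pi)$. Thus (\ref{mult})
and (\ref{cong}) imply the corresponding statements about genera.

We shall use two classical cases of (\ref{mult}).
\begin{itemize}
\item[(A)] If $\pi_1(B)$ acts trivially on $H^*(M)$, then the fiber
integral of the $L$-class $L(T_\pi)=T_1^*(T_\pi)$ vanishes in positive
degrees \cite{CHS,At}. The same is then true of $\prod_i\Phi(x_i)$,
which differs from $L(T_\pi)$ by a scalar in each degree.
\item[(B)] Formula (\ref{mult}) holds if $M$ is K\"ahler and the
structure group is a compact connected Lie group acting
holomorphically (e.g., see \cite{JK}, \S5.2).
\end{itemize}

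\begin{lemma}\label{expand}
The component $\Theta_k$ of $\pi_!T_y^*(T_\pi)$ in $H^{2k}(B)[y]$ is
given by a homogeneous polynomial of degree $n+k$ in $u,v$. One has
$\Theta_0=\chi_y(M)$, and modulo $v^4$,
\[
\Theta_1\equiv\tfrac1{12}\,u^{n-1}v^2\,\kappa(\pi),\qquad
\Theta_k\equiv0\quad(k\ge2).
\]
\end{lemma}

\begin{proof}
Homogeneity is clear from (\ref{Q}), which also gives
\[
T_y^*(T_\pi)\equiv\prod_i(1+ux_i)+\frac{v^2}{12}\sum_i x_i^2
\prod_{j\ne i}(1+ux_j)\pmod{v^4}.
\]
The first summand has degree $n$ in the $x_i$. The second has degree
$n+1$, and its top part is $\frac1{12}u^{n-1}v^2c_1c_n$.
\end{proof}

The next lemma is the fiberwise form of the usual formula for the class
of the diagonal.

\begin{lemma}\label{euler}
Let $e_j,e^j\in H^*(P)$ be homogeneous classes such that the $e_j$
restrict to a basis of $H^*(M)$ and $\pi_!(e_ie^j)=\delta_{ij}$. Then
$c_n=\sum_j(-1)^{\deg e_j}e_je^j$.
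\end{lemma}

\begin{proof}
By the Leray--Hirsch theorem, $H^*(P\times_BP)$ is free over $H^*(B)$
on the classes $e^k\times e_l$. Fiber integration defines a perfect
pairing on it, since the pairing is perfect modulo the nilpotent ideal
$H^{>0}(B)$. The class of the diagonal and the class
$\sum_j(-1)^{\deg e_j}e_j\times e^j$ both pair with $e^k\times e_l$ to
$(-1)^{\deg e_l}\delta_{kl}$, so they are equal. Now restrict to the
diagonal, whose normal bundle is $T_\pi$.
\end{proof}

\subsection{Hamiltonian fibrations}\label{ham}

The vertical tangent bundle of a Hamiltonian fibration is symplectic,
so it has a complex structure, unique up to homotopy. The total space
carries a closed $2$-form extending the symplectic forms of the fibers.
Conversely, a bundle of symplectic manifolds over a simply connected
base is Hamiltonian as soon as the classes of these forms extend to a
single class on the total space (\cite{MS1}, Ch.~6, and \cite{LM}).

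\begin{thm}\label{kappa}
For every Hamiltonian fibration over $S^2$ one has $\int_Pc_1c_n=0$.
\end{thm}

The proof is given in \S\ref{trace}. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{all}]
The group $H_2(B)$ is spanned by closed oriented surfaces. As
$\Ham(M,\omega)$ is connected, a Hamiltonian fibration over such a
surface is trivial over the $1$-skeleton. It is therefore pulled back
from $S^2$ by a map of degree one. So $\kappa(\pi)=0$ by Theorem
\ref{kappa}, and (\ref{cong}) follows from Lemma \ref{expand}.

For $k>0$, the polynomial $\Theta_k$ is now homogeneous of degree $n+k$
in $u,v$ and divisible by $v^4$. Hence it is zero if $n+k\le3$. If
$n+k=4$, then $\Theta_k=\gamma v^4$ with $\gamma\in H^{2k}(B)$. Setting
$y=1$ and using (A), we get $\gamma=0$.
\end{proof}

\begin{example}\label{fail}
The twistor family of a K3 surface is a bundle of complex manifolds
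over $S^2$ with $\int_Pc_1c_2=48$. Its total space has Todd genus $4$,
whereas the product has Todd genus $2$. Thus trivial monodromy alone
does not give (\ref{cong}). A symplectic structure on the total space
does not give it either: for the surface bundles of \cite{At}, the
number $\int_Pc_1^2$ is three times the signature, which is not zero.
\end{example}

\subsection{Families with monodromy}\label{mono}

\begin{proof}[Proof of Theorem \ref{period}]
The pull-back of $f$ along any smooth map $S^2\to B$ is Hamiltonian. So
$\kappa(f)$ vanishes on $\pi_2(B)$, by Theorem \ref{kappa}. By Hopf's
exact sequence
\[
0\to H^2(\pi_1(B))\to H^2(B)\to{\rm Hom}(\pi_2(B),\R),
\]
it comes from $H^2(\pi_1(B))$.

Since $x(1+ye^{-x})/(1-e^{-x})=v\,Q_y(x/v)$, the index theorem for
families gives
\[
\sum_{p,q}(-1)^q\,y^p\,c_1(\HC^{p,q})=v^{-1}\Theta_1 .
\]
Differentiating at $y=-1$ and using Lemma \ref{expand}, we find
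\[
\kappa(f)=-12\sum_{p,q}(-1)^{p+q}\,p\;c_1(\HC^{p,q}).
\]
This proves (1).

For surfaces, Serre duality and conjugation turn the last formula into
$\kappa(f)=24\bigl(c_1(\HC^{1,0})-c_1(\HC^{2,0})\bigr)$. On the
universal cover of $B$, the bundle $\HC^{1,0}$ is pulled back from a
Siegel space, which is contractible. Hence $c_1(\HC^{2,0})$ vanishes on
$\pi_2(B)$. The period domain of weight two is homotopy equivalent to
$SO(2m)/U(m)$, with $m=h^{2,0}$. Its $\pi_2$ injects into
$\pi_1(U(m))=\Z$, and so it is detected by $c_1(\HC^{2,0})$. Thus the
period map is zero on $\pi_2$.

Finally, $c_1(\HC^{2,0})$ is represented by a semipositive form whose
null directions are those of the differential of the period map
\cite{Gr}. If $B$ is compact K\"ahler, it follows that
$c_1(\HC^{2,0})^j\ne0$ for $j\le r$. All of these classes come from
$\pi_1(B)$.
\end{proof}

\section{Quantum cohomology of fibrations over the sphere}
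\label{quantum}

In this section $\pi:P\to S^2$ is a Hamiltonian fibration and
$i:M\to P$ is the inclusion of a fiber. We write $\eps=i_!1\in H^2(P)$,
so that $\eps^2=0$ and $\eps a=i_!i^*a$ for all $a\in H^*(P)$.

\subsection{Gromov--Witten invariants and the Seidel operator}
\label{GW}

Choose a symplectic form $\Omega$ on $P$ extending the forms on the
fibers, and a compatible almost complex structure $J$ for which $\pi$
is holomorphic. For $\beta\in H_2(P;\Z)$, the genus zero
Gromov--Witten invariants define a bilinear operation $*_\beta$ on
$H^*(P)$ by
\[
\int_P(a*_\beta b)\,c=\langle a,b,c\rangle_\beta .
\]
These invariants exist for all closed symplectic manifolds and have
the following standard properties (see \cite{FO,Mc1}, and \cite{Hi} for
a recent treatment).
\begin{itemize}
\item[(Q1)] $*_0$ is the cup product, and $*_\beta=0$ unless $\beta$ is
represented by a $J$-holomorphic stable map. So if $\beta\ne0$ and
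$*_\beta\ne0$, then $\Omega(\beta)>0$ and $\eps(\beta)\ge0$. Only
finitely many such $\beta$ have $\Omega(\beta)$ below a given bound.
\item[(Q2)] For $\beta\neq0$ there is an operator $T_\beta$ on
$H^*(P)$, of degree $2-2c_1(TP)(\beta)$, such that
$\alpha*_\beta b=\alpha(\beta)\,T_\beta b$ for all $\alpha\in H^2(P)$.
\item[(Q3)] The product $\sum_\beta(a*_\beta b)\,e^\beta$ is graded
commutative and associative.
\end{itemize}
We call $\beta$ a \emph{fiber class} if $\eps(\beta)=0$, and a
\emph{section class} if $\eps(\beta)=1$. The letter $\sigma$ always
denotes a section class.

Let $\Lambda$ be the Novikov field of series $\sum r_jt^{\lambda_j}$
with $r_j,\lambda_j\in\R$ and $\lambda_j\to\infty$, and put
$W=H^*(M)\otimes\Lambda$. The \emph{Seidel operator} is
\[
S=\sum_\sigma S_\sigma\,t^{\Omega(\sigma)}:W\to W,\qquad
S_\sigma=i^*T_\sigma\,i_! .
\]
Since $c_1(TP)(\sigma)=c_1(\sigma)+2$, where $c_1$ is the vertical
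class as before, (Q2) gives
\begin{equation}\label{degree}
\deg S_\sigma=-2c_1(\sigma).
\end{equation}

We need the following results, in the generality established by McDuff.

\begin{thm}[\cite{Se,LMP,Mc1}]\label{seidel}\leavevmode
\begin{enumerate}
\item The operator $S$ is invertible, and $i^*:H^*(P)\to H^*(M)$ is
onto.
\item Suppose that all genus zero invariants of $M$ in non-zero classes
vanish. Let $a,b\in H^*(P)$ and $x,x'\in H^*(M)$. Then for every fiber
class $\beta\ne0$ and every section class $\sigma$,
\[
\langle a,b,i_!x\rangle_\beta=0,\qquad
\langle a,i_!x,i_!x'\rangle_\sigma=\langle a,i_!1,i_!(xx')\rangle_\sigma .
\]
\end{enumerate}
\end{thm}

Part (1) is Corollary 2.6 and Theorem 1.1 of \cite{Mc1}, after mapping
the Novikov ring used there to $\Lambda$. Part (2) is a special case of
Proposition 1.6\,(ii) and (iv) of the same paper.

\subsection{The trace formula and its first consequences}\label{trace}

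Fix a degree-preserving linear right inverse $\psi$ of $i^*$, so that
\begin{equation}\label{split}
H^*(P)\otimes\Lambda=\psi(W)\oplus\eps\,\psi(W)\cong W\oplus W .
\end{equation}
For homogeneous $a\in H^*(P)$, consider the operators
\[
\AC^a b=\sum_{\eps(\beta)=0}(a*_\beta b)\,t^{\Omega(\beta)},\qquad
\TC^a b=\sum_{\sigma}(a*_\sigma b)\,t^{\Omega(\sigma)} .
\]
By (Q2), $\AC^\eps$ is the cup product with $\eps$. By (Q3), quantum
multiplication by $\eps$ commutes with quantum multiplication by $a$.
Since only classes with $\eps(\beta)\ge0$ contribute, the fiber classes
and the section classes give, respectively,
\begin{equation}\label{commute}
\eps\AC^a=\AC^a\eps,\qquad
\eps\TC^a-\TC^a\eps+\TC^\eps\AC^a-\AC^a\TC^\eps=0 .
\end{equation}
In view of the first relation, the block forms with respect to
(\ref{split}) are
\[
\eps=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\AC^a=\begin{pmatrix}A^a&0\\D^a&A^a\end{pmatrix},\qquad
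\TC^a=\begin{pmatrix}C^a&S^a\\ *&*\end{pmatrix}.
\]
Here $S^\eps=S$, and more generally
\begin{equation}\label{Salpha}
S^\alpha=\sum_\sigma\alpha(\sigma)\,S_\sigma\,t^{\Omega(\sigma)}
\qquad\text{for }\alpha\in H^2(P).
\end{equation}
By (Q1), $D^a=D_0^a+(\text{positive powers of }t)$, where $D_0^a$ is
determined by the cup product:
\begin{equation}\label{cup}
a\cdot\psi(x)=\psi(i^*a\cdot x)+\eps\,\psi(D_0^ax).
\end{equation}

The next lemma is a first-order, non-equivariant relative of the
intertwining relation between shift operators and the quantum
connection (cf.\ \cite{BMO}).

\begin{lemma}\label{key}
There is an even operator $X$ on $W$, independent of $a$, such that
\[
D^a=S^{-1}S^a+A^aX-XA^a .
\]
\end{lemma}

\begin{proof}
The first row of the second relation in (\ref{commute}) reads
\[
-S^a+C^\eps A^a+SD^a-A^aC^\eps=0,\qquad SA^a=A^aS .
\]
Take $X=S^{-1}C^\eps$.
\end{proof}

For an even operator on $W$, let $\str$ be its trace on the even part
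minus its trace on the odd part. We can now state the main technical
result.

\begin{thm}\label{main}
For every $\alpha\in H^2(P)$,
\[
\str(S^{-1}S^\alpha)=\int_P\alpha\,c_n+
(\text{positive powers of }t).
\]
\end{thm}

\begin{proof}
The operators $A^\alpha$ and $X$ are even, so Lemma \ref{key} gives
$\str(S^{-1}S^\alpha)=\str D^\alpha$. It remains to compute
$\str D_0^\alpha$. Let $e_j$ be the image under $\psi$ of a homogeneous
basis of $H^*(M)$. These classes form a basis of $H^*(P)$ over
$H^*(S^2)$; let $e^j$ be the dual basis for the pairing $\pi_!$. By
(\ref{cup}), $\int_P\alpha\,e_je^j$ is the $j$-th diagonal entry of
$D_0^\alpha$. Lemma \ref{euler} now gives
$\str D_0^\alpha=\int_P\alpha\,c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Let $\mu$ be the operator on $W$ which multiplies $H^j(M)$ by $j/2$. By
(\ref{degree}) and (\ref{Salpha}), we have $S^{c_1}=S\mu-\mu S$.
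Therefore
\[
\str(S^{-1}S^{c_1})=\str(\mu)-\str(S^{-1}\mu S)=0 .
\]
Apply Theorem \ref{main} with $\alpha=c_1$.
\end{proof}

\begin{example}
For $\alpha=[\Omega]$ we have $S^\alpha=t\,dS/dt$. Theorem \ref{main}
then says that $\det(S|_{\rm even})/\det(S|_{\rm odd})$ has order
$\int_P\Omega\,c_n$ in $t$. Let $P$ be the blow-up of $\C\PP^2$ at a
point, with exceptional curve $E$ and fiber $F$. Then $S$ sends $1$ to
$t^{\Omega(E)}[pt]$ and $[pt]$ to $t^{\Omega(E+F)}$. Its determinant
has order $\Omega(2E+F)$, and $2E+F$ is indeed dual to $c_1(T_\pi)$.
\end{example}

A second consequence of Lemma \ref{key} concerns the cup product.
McDuff (\cite{Mc1}, Thm.~1.2) showed that $H^*(P)$ splits as a ring if
the invariants of $P$ in non-zero fiber classes vanish, and left open
whether a hypothesis on the quantum product of $M$ alone suffices; see
\cite{Mc2} for related calculations. We need a hypothesis on $M$ alone,
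since spheres may appear in special fibers. The passage from $S^2$ to
$S^3$ below, by enlarging the fiber, follows an idea of \cite{LM}.

\begin{prop}\label{ring}
Assume that $M$ has a compatible almost complex structure with no
non-constant holomorphic spheres. Then for every Hamiltonian fibration
$P\to S^k$ with fiber $M$ and $k\in\{2,3\}$, there is a homomorphism of
graded rings $\phi:H^*(M)\to H^*(P)$ such that $i^*\phi={\rm id}$ and
$\phi(c_1(TM))=c_1$.
\end{prop}

\begin{proof}
Let $k=2$, and write $\bar a=i^*a$. By Theorem \ref{seidel}(2), $A^a$
is left multiplication by $\bar a$, and $S^a$ is left multiplication by
$s^a=S^a(1)$. In particular $s=s^\eps$ is a unit of $W$. In Lemma
\ref{key}, take the coefficient of $t^0$ and then the part of degree
$\deg a-2$. This gives
\[
D_0^ax=\nu(a)\,x+\bar a\,Yx-Y(\bar a x),
\]
where $\nu(a)\in H^{\deg a-2}(M)$ is a component of $s^{-1}s^a$, and
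$Y$ is an operator of degree $-2$ independent of $a$. Put
$\phi=\psi-\eps\,\psi Y$. Then (\ref{cup}) becomes
\[
a\cdot\phi(x)=\phi(\bar a x)+\eps\,\psi(\nu(a)x).
\]
Taking $x=1$ shows that $\nu(a)=0$ if and only if $a=\phi(\bar a)$.
Taking $a$ in the image of $\phi$ then shows that $\phi$ is
multiplicative. By (\ref{degree}) and (\ref{Salpha}), $s^{c_1}$ has no
component in degree $0$. So $\nu(c_1)=0$, as required.

Let $k=3$, and let $\theta$ generate $H^3(S^3)$. Choose a smooth map
$g:S^2\times T^2\to S^2\times S^1\to S^3$ which is constant on
$\{pt\}\times T^2$ and satisfies $g^*\theta=\eps\eta_1$. Here
$\eta_1,\eta_2$ is a basis of $H^1(T^2)$ and $\eps$ generates
$H^2(S^2)$. Let $P'=g^*P$. After adding a large multiple of the area
form of $T^2$ to the closed $2$-form on $P'$, the projection
$P'\to S^2$ becomes a Hamiltonian fibration with fiber $M\times T^2$.
This fiber again has no holomorphic spheres. The case $k=2$ therefore
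gives a ring homomorphism $\phi':H^*(M)\to H^*(P')$ whose restriction
to $M\times T^2$ is the pull-back from $M$.

In particular, the Serre spectral sequence of $P'\to S^2\times T^2$
degenerates. Since $g^*$ is injective, so does that of $P$. Choose a
graded linear right inverse $\psi:H^*(M)\to H^*(P)$ of $i^*$, and
regard $H^*(P)$ as a subring of
$H^*(P')=H^*(S^2\times T^2)\otimes\psi(H^*(M))$. Let $I$ be the span of
the classes $\eps\psi(x)$, $\eps\eta_2\psi(x)$ and
$\eps\eta_1\eta_2\psi(x)$, for $x\in H^*(M)$. Since $\eps^2=0$, the sum
\[
H^*(P)\oplus I=H^*(P)+\eps H^*(P')
\]
is a subring in which $I$ is an ideal. It contains the image of
$\phi'$, because $\phi'-\psi$ restricts to zero on $M\times T^2$. Let
$\phi$ be the reduction of $\phi'$ modulo $I$. The condition on $c_1$
is automatic, as $H^2(P)\cong H^2(M)$.
\end{proof}

\section{Characteristic classes}\label{classes}

We now prove Theorem \ref{four}. If $n=1$, then
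$T_y^*(T_\pi)=uc_1+\Phi(c_1)$. So (A) gives (\ref{mult}) for every
oriented surface bundle whose monodromy on cohomology is trivial.

From now on $n=2$. We may assume that $B$ is a compact simply connected
manifold, possibly with boundary. Indeed, (\ref{mult}) can be checked
over finite subcomplexes of the base. As the structure group is
connected, the bundle extends over finitely many $2$-cells killing the
fundamental group of such a subcomplex, and the resulting complex can
be thickened to a manifold.

We put $R=H^*(B)$. Let $h\in H^2(P)$ be the unique extension of
$[\omega]$ with $\pi_!h^3=0$. Since $\pi_!h^2$ is a non-zero constant,
$\pi^*$ is injective, and we regard $R$ as a subring of $H^*(P)$.

\subsection{Blowing down in families}

Recall that $M$ is \emph{minimal} if it contains no exceptional sphere,
that is, no symplectically embedded sphere of self-intersection $-1$.

\begin{prop}\label{down}
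Suppose that $M$ is not minimal and is not diffeomorphic to
$\C\PP^2\#\overline{\C\PP}{}^2$. Then there is a Hamiltonian fibration
$\pi_0:P_0\to B$, whose fiber is a blow-down of $M$, such that
\[
\pi_!T_y^*(T_\pi)=(\pi_0)_!T_y^*(T_{\pi_0})-y .
\]
\end{prop}

\begin{proof}
Let $E$ be the class of an exceptional sphere of least area. By a
result of Pinsonnault (\cite{Pi}, Lemma 1.2), $E$ is represented by an
embedded holomorphic sphere for \emph{every} tame almost complex
structure on $M$. This sphere is unique by positivity of intersections,
and it is regular by \cite{HLS}. A smooth family of compatible almost
complex structures on the fibers therefore yields a smooth subbundle
$\EC\subset P$ of exceptional spheres.

The group of area-preserving diffeomorphisms of $S^2$ retracts onto
$SO(3)$. So we may identify $\EC$, with its area forms and its normal
bundle, with $\PP(N)$ and $\mathcal O(-1)$, for a Hermitian bundle $N$
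of rank $2$ on $B$. By the symplectic neighborhood theorem with
parameters, a neighborhood of $\EC$ is then the bundle associated with
$N$ whose fiber is the standard $U(2)$-invariant blow-up of a ball.
Replacing the blown-up balls by balls gives $P_0$. Since
$H^2(P)=H^2(P_0)\oplus\R[\EC]$, the class of the symplectic forms on
the new fibers extends to $P_0$. Hence $\pi_0$ is Hamiltonian.

Choose complex structures and connections on the two vertical tangent
bundles which agree outside these neighborhoods, and which inside them
are induced by $U(2)$-invariant data and a connection on $N$. The fiber
integrals of the Chern--Weil forms then differ by a form that involves
only the neighborhoods. The same difference occurs between the
$\C\PP^2$-bundle $\PP(N\oplus\C)$ and its blow-up along the section
$\PP(0\oplus\C)$. These two bundles have structure group $U(2)$. By
(B), the difference is
$\chi_y(\C\PP^2\#\overline{\C\PP}{}^2)-\chi_y(\C\PP^2)=-y$.
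\end{proof}

\subsection{Fibers with small Betti numbers, and ruled fibers}

\begin{prop}\label{small}
Formula (\ref{mult}) holds if $b_1(M)=0$ and $b_2(M)\le2$.
\end{prop}

\begin{proof}
Every class in $H^2(M)$ extends to $P$, since its transgression lies in
the kernel of $\pi^*$. So the Leray--Hirsch theorem applies.

Let $b_2=1$. Then $c_1(TM)^2=9$. We can extend $c_1(TM)/3$ to a class
$\xi$ such that $H^*(P)=R[\xi]/(\xi^3+a\xi+b)$. The basis dual to
$1,\xi,\xi^2$ is $\xi^2+a,\ \xi,\ 1$, so $c_2=3\xi^2+a$ by Lemma
\ref{euler}. Write $c_1=3\xi+\ell$ with $\ell\in R^2$. Then
$\kappa(\pi)=3\ell$, so $\ell=0$ by Theorem \ref{all}. The ring, the
fiber integral and the Chern classes are thus obtained from those of
the universal $\C\PP^2$-bundle over $BSU(3)$ by a change of scalars
$H^*(BSU(3))\to R$. Now (B) applies.

Let $b_2=2$. As $M$ is almost complex, $b_2^+$ is odd. So the signature
is $0$ and $c_1(TM)^2=8$. Choose an isotropic basis $\xi,\zeta$ of
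$H^2(M)$ with $\int_M\xi\zeta=1$ and $c_1(TM)=2\xi+2\zeta$. By
completing squares, we can extend these classes to $P$ so that
\[
\xi^2=\alpha\zeta+a,\qquad \zeta^2=\beta\xi+b,\qquad
\alpha,\beta\in R^2,\quad a,b\in R^4 .
\]
The basis dual to $1,\xi,\zeta,\xi\zeta$ is
$\xi\zeta-\alpha\beta,\ \zeta,\ \xi,\ 1$. So
$c_2=4\xi\zeta-\alpha\beta$. If $c_1=2\xi+2\zeta+\ell$, then
$\kappa(\pi)=4\ell$, and again $\ell=0$. For the Pontrjagin classes
$p_1=c_1^2-2c_2$ and $p_2=c_2^2$, we find $\pi_!p_1^2=32\alpha\beta$
and $\pi_!p_2=8\alpha\beta$. By (A),
\[
0=\pi_!(7p_2-p_1^2)=24\,\alpha\beta .
\]

Each $\Theta_k$ is a universal polynomial in $\alpha,\beta,a,b$ and
$y$. If we set $\alpha=0$ in these polynomials, the Chern roots become
$2\xi$ and $2\zeta$, with $\xi^2=a$ and $\zeta^2=\beta\xi+b$. Since
$\Phi$ is even, the coefficient of $\xi\zeta$ in $Q_y(2\xi)Q_y(2\zeta)$
is then the constant $4u^2$. The same holds if we set $\beta=0$. So for
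$k>0$ the universal polynomial $\Theta_k$ is divisible by
$\alpha\beta$, and its value in $R[y]$ is zero.
\end{proof}

\begin{prop}\label{ruled}
Formula (\ref{mult}) holds if $M$ is an $S^2$-bundle with symplectic
fibers over a surface of positive genus.
\end{prop}

\begin{proof}
The class of the $S^2$-fiber generates $\pi_2(M)$, so holomorphic
spheres in this class cannot bubble. For every compatible almost
complex structure they are regular, and they are the fibers of a smooth
fibration of $M$ \cite{Mc0,HLS}. Hence $\pi$ factors as $P\to Z\to B$,
where both maps are oriented surface bundles whose monodromy on
cohomology is trivial. The bundle $T_\pi$ is the sum of the two
vertical tangent line bundles. Apply the case $n=1$ twice.
\end{proof}

\subsection{Fibers without holomorphic spheres}

\begin{prop}\label{nospheres}
Formula (\ref{mult}) holds if $M$ has a compatible almost complex
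structure with no non-constant holomorphic spheres.
\end{prop}

\begin{proof}
As $B$ is simply connected, $R^1=0$, and classes in $R^2$ and $R^3$ are
detected by maps from $S^2$ and $S^3$. By Proposition \ref{ring}, the
differentials $d_2$ and $d_3$ of the Serre spectral sequence vanish.
The higher ones vanish too, because $\pi^*$ is injective and
$[\omega]^2$ extends to $P$. So the Leray--Hirsch theorem applies, and
we obtain:
\begin{itemize}
\item[($*$)] Let $z\in H^d(P)$ become zero after pull-back along every
map from $S^2$ or $S^3$ to $B$. Then $z=0$ if $d\le3$, and $z\in R$ if
$d=4$.
\end{itemize}

Let $V=\{x\in H^2(P):\pi_!(h^2x)=0\}$. This space contains $h$ and
restricts isomorphically onto $H^2(M)$. Let $(x,x')$ denote the
intersection form on it, and put $w=h^2/(h,h)$. These constructions
commute with pull-back. Over $S^2$ or $S^3$, with $\phi$ as in
Proposition \ref{ring}, we have $h=\phi([\omega])$ and
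$V=\phi(H^2(M))$. There Lemma \ref{euler} gives $c_2=\chi(M)\,w$. By
($*$), it follows that over $B$,
\begin{equation}\label{rel}
c_1\in V,\qquad c_2\in\chi(M)\,w+R,\qquad
xx'\in(x,x')\,w+R\quad\text{for }x,x'\in V .
\end{equation}

By Proposition \ref{small}, we may assume that $b_2(M)\ge2$ or
$b_1(M)>0$. We claim that then
\begin{equation}\label{stable}
wV\subset RV .
\end{equation}
If $x\in V$ is orthogonal to $h$, then $hx\in R$, and so $wx\in Rh$. It
remains to consider $wh$. If $b_2\ge2$, choose $z\in V$ with $(z,h)=0$
and $(z,z)\ne0$. Then $(z,z)\,wh\in z\,(zh)+Rh\subset RV$.

Suppose instead that $b_2=1$ and $b_1>0$. A product of two classes in
$H^1(M)$ has square zero, so it vanishes. By duality,
$[\omega]\cdot H^1(M)=0$. Choose $a\in H^1(P)$ and $b\in H^3(P)$ with
$\int_Mab=1$. After adding an element of $R^3$ to $b$, we may assume
that $\pi_!(wb)=0$. Over $S^3$, both $a$ and $b$ then lie in the image
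of $\phi$. Over $S^2$ this holds for $a$, and it holds for $b$ up to a
term in $\eps\,\phi(H^1(M))$, which is annihilated by $a$. So $ha=0$
and $ab=w$ over all such spheres. By ($*$), we have $ha=0$ and
$ab\in w+R$ over $B$. Hence $wh\in Rh$, which proves (\ref{stable}).

By (\ref{rel}) and (\ref{stable}), every monomial $c_1^{2j+1}c_2^m$
lies in $RV$, and so its fiber integral is zero. Now
\[
T_y^*(T_\pi)=\Phi(x_1)\Phi(x_2)
+u\bigl(x_1\Phi(x_2)+x_2\Phi(x_1)\bigr)+u^2c_2 .
\]
The middle summand is symmetric and odd in $x_1,x_2$, so it is a
combination of such monomials. The fiber integral of the first summand
lies in degree zero by (A), and that of the last is $u^2\chi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By Proposition \ref{down} and induction on $b_2(M)$, we may assume that
$M$ is minimal or diffeomorphic to $\C\PP^2\#\overline{\C\PP}{}^2$. The
latter case is covered by Proposition \ref{small}.

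Let $M$ be minimal, and choose a generic compatible almost complex
structure. If it has no non-constant holomorphic spheres, then
Proposition \ref{nospheres} applies. Otherwise there is a simple
holomorphic sphere, and its Chern number is positive by the index
formula. A minimal symplectic $4$-manifold containing such a sphere is
$\C\PP^2$, or an $S^2$-bundle with symplectic fibers over a surface
(see \cite{Mc0,MS2}; compare \cite{Mc2}, Remark 1.2). These cases are
covered by Propositions \ref{small} and \ref{ruled}.
\end{proof}

\begin{remark}
The proof uses the fact that a $4$-manifold has only the Chern classes
$c_1$ and $c_n$. Both are visible in quantum cohomology, the first
through the grading and the second through Lemma \ref{euler}. Our
method gives no comparable control of the intermediate Chern classes in
higher dimensions, and these enter the Hirzebruch class at order
$(1+y)^4$.
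\end{remark}

\begin{thebibliography}{CLMS}

\bibitem[At]{At} M. F. Atiyah, \emph{The signature of fibre-bundles},
in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press,
1969, 73--84.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum
cohomology of the Springer resolution}, Adv. Math. 227 (2011),
421--458.

\bibitem[CLMS]{CLMS} S. E. Cappell, A. Libgober, L. Maxim, J. L.
Shaneson, \emph{Hodge genera of algebraic varieties, II}, Math. Ann.
345 (2009), 925--972.

\bibitem[CMS]{CMS} S. E. Cappell, L. Maxim, J. L. Shaneson, \emph{Hodge
genera of algebraic varieties, I}, Comm. Pure Appl. Math. 61 (2008),
422--449.

\bibitem[CHS]{CHS} S. S. Chern, F. Hirzebruch, J.-P. Serre, \emph{On
the index of a fibered manifold}, Proc. Amer. Math. Soc. 8 (1957),
587--596.

\bibitem[FO]{FO} K. Fukaya, K. Ono, \emph{Arnold conjecture and
Gromov--Witten invariant}, Topology 38 (1999), 933--1048.

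\bibitem[Gr]{Gr} P. Griffiths, \emph{Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[Hi]{Hi} A. Hirschi, \emph{Properties of Gromov--Witten
invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[HL]{HL} \emph{Hirzebruch classes and $L$-classes of mixed
Hodge modules}, preprint, arXiv:2612.22687.

\bibitem[HLS]{HLS} H. Hofer, V. Lizan, J.-C. Sikorav, \emph{On
genericity for holomorphic curves in four-dimensional almost-complex
manifolds}, J. Geom. Anal. 7 (1997), 149--159.

\bibitem[JK]{JK} T. Januszkiewicz, J. K\k{e}dra, \emph{Characteristic
classes of smooth fibrations}, arXiv:math/0209288.

\bibitem[KKM]{KKM} B. Klingler, V. Koziarz, J. Maubon, \emph{On the
second cohomology of K\"ahler groups}, Geom. Funct. Anal. 21 (2011),
419--442.

\bibitem[LM]{LM} F. Lalonde, D. McDuff, \emph{Symplectic structures on
fiber bundles}, Topology 42 (2003), 309--347.

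\bibitem[LMP]{LMP} F. Lalonde, D. McDuff, L. Polterovich,
\emph{Topological rigidity of Hamiltonian loops and quantum homology},
Invent. Math. 135 (1999), 369--385.

\bibitem[LW]{LW} A. Libgober, J. Wood, \emph{Uniqueness of the complex
structure on K\"ahler manifolds of certain homotopy types}, J.
Differential Geom. 32 (1990), 139--154.

\bibitem[Mc0]{Mc0} D. McDuff, \emph{The structure of rational and ruled
symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[Mc1]{Mc1} D. McDuff, \emph{Quantum homology of fibrations over
$S^2$}, Internat. J. Math. 11 (2000), 665--721. (Numbering as in
arXiv:math/9905092.)

\bibitem[Mc2]{Mc2} D. McDuff, \emph{Monodromy in Hamiltonian Floer
theory}, Comment. Math. Helv. 85 (2010), 95--133.

\bibitem[MS1]{MS1} D. McDuff, D. Salamon, \emph{Introduction to
symplectic topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem[MS2]{MS2} D. McDuff, D. Salamon, \emph{A survey of symplectic
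$4$-manifolds with $b^+=1$}, Turkish J. Math. 20 (1996), 47--60.

\bibitem[Pi]{Pi} M. Pinsonnault, \emph{Maximal compact tori in the
Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod.
Dyn. 2 (2008), 431--455.

\bibitem[Se]{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism
groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7
(1997), 1046--1095.

\end{thebibliography}

\end{document}
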